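\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Exal}{Exal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gs}{\mathbb{G}_a^{\sharp}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbf{B}}
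\newcommand{\Poly}{\mathrm{Poly}_{\Lambda}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\dR}{\mathrm{dR}}

\title[Frobenius and Witt twisted de Rham cohomology]{Endomorphisms of Frobenius and Witt twisted de Rham cohomology over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Mondal showed that, over a perfect field, Frobenius twisted de Rham cohomology has moduli of automorphisms $\Gm$. We determine this moduli over every base ring: it is a semidirect product of $\Gm$ with the divided power hull of the Frobenius--Witt tangent space of the base. We also treat higher Frobenius twists and Petrov's twist by $W(\cO)/p$, and we classify all multiplicative natural transformations between these theories. As an application, Petrov's decomposition is the only functorial multiplicative one over a perfect field.
\end{abstract}

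\maketitle
\tableofcontents

\section{Introduction}

In \cite{LM25}, Li and Mondal studied the functor $X\mapsto R\Gamma(X,F^*F_*\Omega^\bullet_X)$ from smooth schemes over a perfect field to $E_\infty$-algebras. They proved that its moduli of automorphisms is $\Gm$, and recovered from this the decomposition of $F^*F_*\Omega^\bullet_X$ due to Bhatt, Petrov and Vologodsky (see \cite[Rmk.~2.7.5]{Bha23} and \cite{Pet25}). Two other results suggest a larger statement. For untwisted de Rham cohomology, the automorphisms depend on the base ring \cite{LM24}. Moreover, the de Rham complex decomposes already over $W(\cO_X)/p$ \cite[Thm.~1.2]{Pet25}, and this is the form needed for quasi-$F$-split varieties. We therefore let the base ring, the length of the Witt vectors and the number of Frobenius twists all vary.

\begin{definition}\label{def:D}
Let $\Lambda$ be any commutative ring, and let $k$ be a $\Lambda$-algebra with $pk=0$ for a prime $p$. Let $r\geq1$ and $1\leq n\leq\infty$. If $n\geq2$ we assume that $k$ is perfect, and if $n=\infty$ that $k$ is a perfect field. For a smooth quasi-compact quasi-separated $\Lambda$-scheme $X$, let $X^{(i)}$ be the base change of $X_k$ along $F^i\colon k\to k$. The formula $f\otimes\lambda\mapsto\lambda[f]^{p^r}$ defines a $k$-algebra map $\cO_{X^{(r)}}\to W_n(\cO_{X_k})/p$, and we set
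\[
D_{n,r}(X)=R\Gamma\bigl(X_k,\ W_n(\cO_{X_k})/p\otimes_{\cO_{X^{(r)}}}F_*\Omega^\bullet_{X^{(r-1)}/k}\bigr).
\]
This is a functor to the $\infty$-category $\CAlg(k)$ of $E_\infty$-algebras over $k$.
\end{definition}

Thus $D_{1,1}=F^*F_*\dR$, and $D_{\infty,1}$ is the theory considered by Petrov. The conditions on $k$ make $W_n(\cO_{X_k})/p$ a flat $k$-algebra. For $n=1$ there is no condition, and one may take $k=\Lambda/p$.

\begin{definition}
For a $k$-algebra $B$, let $\mathcal M^{\mathrm{Aut}}_{n,r}(B)$ be the space of automorphisms of the $\CAlg(B)$-valued functor $D_{n,r}\otimes_kB$.
\end{definition}

The answer involves Frobenius--Witt differentials \cite{DKRZ,Sai22}. Put $P(x,y)=((x+y)^p-x^p-y^p)/p$. A \emph{Frobenius--Witt derivation} into a $\Lambda$-module $N$ is a map $w\colon\Lambda\to N$ with
\begin{equation}\label{eq:FW}
w(a+b)=w(a)+w(b)-P(a,b)\,w(p),\qquad w(ab)=a^pw(b)+b^pw(a).
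\end{equation}
The universal one takes values in a module $F\Omega^1_\Lambda$. Let $\Gs$ be the divided power hull of $\Ga$ at the origin, and let $\lambda\in\Lambda$ act on the $B$-module $\Gs(B)$ by $\lambda^{p^{r-1}}$. We define
\[
\bT_r(B)=\Hom_\Lambda\bigl(F\Omega^1_\Lambda,\Gs(B)\bigr).
\]
This functor is represented by the divided power algebra of the $k$-module $F\Omega^1_\Lambda\otimes_{\Lambda,F^{r-1}}k$.

\begin{theorem}\label{thm:aut}
For all $\Lambda,k,n,r$ as in Definition~\ref{def:D}, there is an isomorphism of group functors
\[
\mathcal M^{\mathrm{Aut}}_{n,r}\simeq\bT_r\rtimes\Gm,
\]
where $(c,w)(c',w')=(cc',c'w+w')$ for $c,c'\in\Gm$ and $w,w'\in\bT_r$. For affine $X$, the element $(c,w)$ acts on $H^i(D_{n,r}(X)\otimes_kB)$ by $c^i$.
\end{theorem}

The main theorem of \cite{LM25} is the case where $n=r=1$ and $\Lambda=k$ is a perfect field. The table lists other cases. It uses that $F\Omega^1_\Lambda=F^*\Omega^1_{\Lambda/\mathbb F_p}$ if $p\Lambda=0$, and that $F\Omega^1_\Lambda\otimes k=F^*(\mathfrak m/\mathfrak m^2)$ if $(\Lambda,\mathfrak m)$ is local with perfect residue field $k$ \cite[\S2]{Sai22}. By the last row, the theorem of \cite{LM25} fails over every imperfect field.

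\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Theory}&\textbf{Base ring $\Lambda$}&\textbf{Automorphisms}\\ \hline
$D_{n,r}$&$k$ perfect&$\Gm$\\ \hline
$D_{n,r}$&$W_l(k)$, $k$ a perfect field, $2\leq l\leq\infty$&$\Gs\rtimes\Gm$\\ \hline
$D_{n,r}$&local, perfect residue field $k$, $\dim_k\mathfrak m/\mathfrak m^2=d$&$(\Gs)^d\rtimes\Gm$\\ \hline
$D_{1,r}$&a field $k$ with $[k:k^p]=p^d$&$(\Gs)^d\rtimes\Gm$\\ \hline
\end{tabular}
\end{center}
\medskip

We deduce Theorem~\ref{thm:aut} from a classification of all natural maps.

\begin{theorem}\label{thm:hom}
Let $(n,r)$ and $(m,s)$ be as in Definition~\ref{def:D}, and let $B$ be a $k$-algebra. The space $\Map(D_{n,r}\otimes_kB,D_{m,s}\otimes_kB)$ is discrete. Functorially in $B$, its points are the triples $(e,c,w)$, with $e\colon\Spec B\to\mathbb N$ locally constant, $c\in B$ and $w\in\bT_r(B)$, which satisfy the following on each nonempty open set where $e$ is constant:
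\begin{enumerate}
\item $\lambda^{p^e}=\lambda$ for all $\lambda\in\Lambda$;
\item $e\geq1$ if $m>n$;
\item $c=0$ if $r+e>s$.
\end{enumerate}
For $(m,s)=(n,r)$, composition is given by $(e,c,w)\circ(e',c',w')=(e+e',\,cc',\,c'w+w')$.
\end{theorem}

For example, if $\Lambda=k$ is an infinite perfect field, the endomorphism monoid is $(B,\cdot)$. If $\Lambda=k=\mathbb F_{p^d}$, the monoid scheme has one further point for each positive multiple $e$ of $d$.

A \emph{multiplicative decomposition} over $B$ is a natural equivalence of $E_\infty$-algebras over $B$
\[
D_{n,r}(X)\otimes_kB\simeq R\Gamma\Bigl(X_k,\ \bigoplus_{i\geq0}W_n(\cO_{X_k})/p\otimes_{\cO_{X^{(r)}}}\Omega^i_{X^{(r)}/k}[-i]\Bigr)\otimes_kB
\]
that induces the Cartier isomorphism on cohomology for affine $X$. The argument of Bhatt and Petrov produces one. We find all of them.

\begin{corollary}\label{cor:dec}
The multiplicative decompositions over $B$ form a torsor under $\bT_r(B)$. In particular, there is exactly one if $\Lambda$ is a perfect $\mathbb F_p$-algebra or if $B$ is reduced.
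\end{corollary}

For $n\geq2$ the functor $D_{n,r}$ has no K\"unneth formula, so it does not come from a ring stack, and the transmutation method of \cite{LM25} does not apply. We work directly with diagrams of gerbes indexed by polynomial algebras. The main calculation (Section~\ref{sec:rigid}) shows that, for the coefficients that occur, every natural square-zero extension of the functor $R\mapsto R$ is pushed out from the Witt vectors in a unique way.

\begin{remark}
For $D_{1,1}$ over a perfect field, \cite[\S5]{LM25} outlines a route to the endomorphism monoid without carrying it out. The idea of passing to stacks and using a topos-theoretic cotangent complex is from \cite{LM24}. Lahoti and Manam \cite{LaM25} determine the isomorphisms between the ring stacks parametrized by the syntomification of any ring, which include those of untwisted de Rham and Hodge cohomology. The splitting of the de Rham gerbe in Proposition~\ref{prop:split} is due to Bhatt and Petrov. The functor $\Phi$ of Definition~\ref{def:rigid} is corepresented by a variant of the Frobenius--Witt cotangent complex studied by Shimada \cite{Shi26} and Mao \cite{Mao26}. We do not use the theorem of \cite{LM25}.
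\end{remark}

\section{Preliminary reductions}

From now on we fix $B$ and write $D_{n,r}$ for $D_{n,r}\otimes_kB$. By Zariski descent we may regard it as a functor of smooth $\Lambda$-algebras $R$. We write $R_k=R\otimes_\Lambda k$ and $\Omega_R=\Omega^1_{R/\Lambda}$, and we let $\Poly$ be the category of finitely generated polynomial $\Lambda$-algebras.

\begin{notation}\label{not:A}
Put $\cW(R)=W(R)/pW(R)$ and $A_n(R)=(W_n(R_k)/p)\otimes_kB$, and let $\iota\colon\cW\to A_n$ be the natural map. Since $V(a)V(b)=pV(ab)$, the image of $V$ in $\cW(R)$ is an ideal of square zero. Hence $a^p=[a_0]^p$ for $a=(a_0,a_1,\dots)\in\cW(R)$, and $f\mapsto[f]^p$ is a ring map $R\to\cW(R)$. By the Cartier isomorphism, $D_{n,r}(R)$ is coconnective with $H^0=A_n(R)$.

Let $0<u<m<\infty$, so that $k$ is perfect. As $R_k$ is reduced, $pW\cap V^uW=pV^{u-1}W$ in $W=W(R_k)$. The $u$-th graded piece of the $V$-filtration on $W_m(R_k)/p$ is therefore
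\begin{equation}\label{eq:gr}
R_k/R_k^p\cong d(R_k)\subset\Omega^1_{R_k/k},\qquad\text{where $[f]$ acts by $f^{p^u}$ for $f\in R_k$.}
\end{equation}
It is flat over $k$. The $0$-th graded piece is $R_k$. So for $R=\Lambda[x_1,\dots,x_d]$ and any finite $m$, the $B$-module $A_m(R)$ is free with basis
\[
b_\mu=V^u[x^{p^u\mu}],\qquad\mu\in p^{1-m}\mathbb N^d,
\]
where $u\geq0$ is minimal with $p^u\mu\in\mathbb N^d$. The $b_\mu$ with a given $u$ form a basis of the $u$-th graded piece. We have $b_\mu b_{\mu'}=b_{\mu+\mu'}$ if $\mu$ or $\mu'$ is integral, and $b_\mu b_{\mu'}=0$ otherwise. If $k$ is a perfect field, then $A_\infty\to\lim_mA_m$ is injective, and it is bijective for $B=k$.
\end{notation}

\begin{construction}\label{con:alpha}
If $m\leq n$, let $\alpha_0\colon A_n\to A_m$ be the restriction map. If $e\geq1$ and $\lambda^{p^e}=\lambda$ in $B$ for all $\lambda\in\Lambda$, let $\alpha_e\colon A_n\to A_m$ be the composite of $A_n(R)\to A_1(R)=R\otimes_\Lambda B$ with $f\otimes b\mapsto b[f]^{p^e}$. In both cases $\alpha_e(\iota(a))=\iota(a)^{p^e}$ for $a\in\cW(R)$.
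\end{construction}

\begin{proposition}\label{prop:alpha}
Locally on $\Spec B$, every natural $B$-algebra map $\alpha\colon A_n\to A_m$ is one of the $\alpha_e$, for a unique $e$. This holds on $\Poly$ as well as on all smooth $\Lambda$-algebras.
\end{proposition}

\begin{proof}
Since $A_n$ preserves surjections, it suffices to work on $\Poly$. The integer $e$ is detected in $A_1$, and $A_\infty\subset\lim A_m$, so we may assume $m<\infty$.

\emph{Step 1: Teichm\"uller elements.} Write $t(x)=\alpha([x])=\sum t_\mu b_\mu\in A_m(\Lambda[x])$. Then $t(xy)=t(x)t(y)$ and $t(1)=1$. Comparing coefficients, we find that $t_\mu=0$ for $\mu\notin\mathbb N$, and that the other $t_\mu$ are orthogonal idempotents with sum $1$. After localizing we may assume that $B\neq0$ and $t(x)=[x]^a$. As $[x]^p$ is additive, so is $x^{pa}\in B[x]$. Hence $a=p^e$ for some $e$. Specializing $x$ to $\lambda\in\Lambda$ and using $B$-linearity gives $\lambda=\lambda^{p^e}$ in $B$.

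\emph{Step 2: continuity.} Suppose $n=\infty$ and $R=\Lambda[x_1,\dots,x_d]$. We claim that $\alpha$ kills the image of $V^NW(R_k)$ for some $N$. This is clear if $d=0$. For $d\geq1$ we use the classical argument for slender modules. If the claim fails, choose $a_i\in V^iW(R_k)$ with $\alpha(a_i)\neq0$. Choose integers $0\leq\nu_1<\nu_2<\cdots$ such that every $b_\mu$ occurring in the nonzero element
\[
\alpha([x_1]^{\nu_i}a_i)=[x_1]^{p^e\nu_i}\alpha(a_i)
\]
has $\mu_1<p^e\nu_{i+1}$. The series $a=\sum[x_1]^{\nu_i}a_i$ converges in $W(R_k)$, and it differs from its $i$-th partial sum by a multiple of $[x_1]^{\nu_{i+1}}$. So for every $i$, the element $\alpha(a)$ involves some $b_\mu$ with $p^e\nu_i\leq\mu_1<p^e\nu_{i+1}$. This is impossible, as $\alpha(a)$ is a finite sum.

\emph{Step 3: Verschiebung.} By $B$-linearity, and by Step 2 if $n=\infty$, the map $\alpha$ is determined by $e$ and the elements $t_u(x)=\alpha(V^u[x])$ for $u\geq1$. The relation $V^u[xy^{p^u}]=[y]V^u[x]$ gives $t_u(xy^{p^u})=[y]^{p^e}t_u(x)$. Hence $t_u$ is a multiple of $b_{p^{e-u}}$, and it vanishes for $u\geq e+m$. It also vanishes for $u\leq e$, because $t_u(1)=\alpha(p^u)=0$. In the remaining range we write $t_u=c_uV^{u-e}[x]$ with $c_u\in B$.

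In $W(\mathbb Z[x,y])$ we have $[x]+[y]-[x+y]=\sum_{u\geq1}V^u[S_u]$ for polynomials $S_u$ divisible by $y$. Ghost components show that $S_u\equiv-x^{p^u-1}y \pmod{y^2}$. Applying $\alpha$, with Step 2 for the tail, we get
\[
[x]^{p^e}+[y]^{p^e}-[x+y]^{p^e}=\sum_{e<u<e+m}c_uV^{u-e}[S_u]\qquad\text{in }A_m(\Lambda[x,y]).
\]
The elements $V^{u-e}[S_u]$ are linearly independent over $B$. Indeed, they lie in different steps of the $V$-filtration, and each has a coefficient $-1$ in its graded piece. If $e\geq1$, the left side is zero, so all $c_u$ vanish and $\alpha=\alpha_e$. If $e=0$, then $c_u=1$ for $0<u<m$. Since $t_u=0$ for $u\geq n$, this forces $m\leq n$, and $\alpha=\alpha_0$.
\end{proof}

\begin{proposition}\label{prop:poly}
The space $\Map(D_{n,r},D_{m,s})$ does not change when both functors are restricted to $\Poly$.
\end{proposition}

\begin{proof}
Put $\cO'(R)=R\otimes_{\Lambda,F^r}B$, and let $\dR'(R)$ be the de Rham complex of $R\otimes_{\Lambda,F^{r-1}}B$ over $B$. Then $D_{n,r}$ is the pushout $A_n\otimes_{\cO'}\dR'$, so
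\[
\Map(D_{n,r},D_{m,s})=\Map(A_n,D_{m,s})\times_{\Map(\cO',D_{m,s})}\Map(\dR',D_{m,s}).
\]
On smooth algebras, $\cO'$ and $\dR'$ are left Kan extended from $\Poly$. For $\dR'$ this is the agreement of derived and ordinary de Rham cohomology for smooth maps in characteristic $p$ \cite[\S3]{Bha12}. Since $A_n$ is discrete and $D_{m,s}$ is coconnective, $\Map(A_n,D_{m,s})=\Hom(A_n,A_m)$. Now apply Proposition~\ref{prop:alpha}.
\end{proof}

\section{Split gerbes and their cohomology}

All stacks and torsors are for the fpqc topology.

\begin{construction}
For $j\geq1$, let $G_{n,j}(R)$ be the group scheme over $A_n(R)$ given by
\[
C\longmapsto\Hom_R(\Omega_R,\Gs(C)),\qquad\text{where $f\in R$ acts by }[f]^{p^j}.
\]
It is the spectrum of the divided power algebra $\Gamma(M_{n,j}(R))$, where $M_{n,j}(R)=A_n(R)\otimes_R\Omega_R$ is formed along $f\mapsto[f]^{p^j}$. The classifying stacks $\bB G_{n,j}(R)$ depend contravariantly on $R$.
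\end{construction}

\begin{proposition}[{cf.~\cite[Rmk.~2.7.5]{Bha23}, \cite[Thm.~1.2]{Pet25}}]\label{prop:split}
For smooth $R$, there are natural equivalences of $E_\infty$-algebras over $A_n(R)$
\[
D_{n,r}(R)\simeq R\Gamma(\bB G_{n,r}(R),\cO)\simeq\bigoplus_{i\geq0}\textstyle\bigwedge^iM_{n,r}(R)[-i].
\]
\end{proposition}

\begin{proof}
For an $\mathbb F_p$-algebra $C$, the Witt vector Frobenius induces a map $\sigma$ from $C=W(C)/VW(C)$ to the derived quotient $W(C)/^Lp$. The de Rham stack of a smooth $k$-scheme $Y=\Spec S$ is $Y^{\dR}(C)=Y(W(C)/^Lp)$, with $k$ acting through $\sigma$. We use the following result \cite[Prop.~2.7.1, Cor.~2.7.2]{Bha23}, recalled in \cite[\S3]{Pet25}. Functorially in $Y$, the map $\nu\colon Y^{\dR}\to Y^{(1)}$ induced by $W(C)/^Lp\to C$ is a gerbe banded by $T^\sharp_{Y^{(1)}/k}$, and $R\nu_*\cO\simeq F_*\Omega^\bullet_{Y/k}$ as algebras. The formation of $R\nu_*\cO$ commutes with any base change. Indeed, the gerbe is flat locally $\bB(\Gs)^d$, whose bar complex is defined over $\mathbb F_p$.

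This gerbe has a natural section over $W_n(S)/p$. For $n=1$ it is $\sigma\colon S\to W(S)/^Lp$. For perfect $k$, put $C=W_n(S)/p$ and use the comultiplication $W\to W\circ W$ to form
\[
S\xrightarrow{\ \sigma\ }W(S)/^Lp\longrightarrow W(W(S))/^Lp\longrightarrow W(C)/^Lp.
\]
This lifts $f\mapsto[f]^p\in C$. It is canonically $k$-linear, because $L_{k/\mathbb F_p}=0$ and $W(C)/^Lp\to C$ is a square-zero extension. Now take $S=R\otimes_{\Lambda,F^{r-1}}k$, and pull back along the map $W_n(S)/p\to A_n(R)$ induced by the relative Frobenius $S\to R_k$. We obtain a naturally split gerbe with band $G_{n,r}(R)$, which gives the first equivalence.

For the second, write $M=M_{n,r}(R)$. The divided power de Rham complex $\Gamma(M)\otimes\bigwedge^\bullet M$ is an equivariant commutative differential graded algebra, and it resolves $A_n(R)$ by coinduced representations. Its invariants are $\bigwedge^\bullet M$ with zero differential.
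\end{proof}

The next lemma is an $E_\infty$ form of the affineness of classifying stacks of unipotent groups \cite{Toe06}.

\begin{lemma}\label{lem:affine}
Let $A$ be a $B$-algebra, let $G=(\Gs)^d$ over $A$, and put $E=R\Gamma(\bB G,\cO)$. For every $B$-stack $\mathcal Y$ that is a colimit of affine schemes, the map
\[
\Map_B(\mathcal Y,\bB G)\longrightarrow\Map_{\CAlg(B)}(E,R\Gamma(\mathcal Y,\cO))
\]
is an equivalence.
\end{lemma}

\begin{proof}
We may assume $\mathcal Y=\Spec C$. Both sides map to $\Hom_B(A,C)$, so it suffices to identify $\bB G$ with the fpqc sheaf $\mathcal Z\colon C\mapsto\Map_{\CAlg(A)}(E,C)$ on ordinary $A$-algebras.

The degree filtration on the regular representation $\cO(G)$ is exhaustive and starts with the constants. Its graded pieces are finite free trivial representations. Cohomology of $\bB G$ commutes with filtered colimits of representations. Hence the $E$-module $A=R\Gamma(\bB G,\cO(G))$ has an exhaustive filtration with finite free graded pieces, starting with $E$.

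It follows that for any point $E\to C$ of $\mathcal Z$, the ring $C\otimes_EA$ is discrete and faithfully flat over $C$. So $\Spec A\to\mathcal Z$ is an effective epimorphism. Next, for a representation $N$, consider the natural map $A\otimes_ER\Gamma(\bB G,N)\to N$. It is an equivalence for the trivial representation, hence for $\cO(G)$ by the filtration. Thus $A\otimes_EA=\cO(G)$. The covers $\Spec A\to\bB G$ and $\Spec A\to\mathcal Z$ therefore have the same \v Cech nerve, and $\bB G\simeq\mathcal Z$.
\end{proof}

Below, ``natural'' means natural in $R\in\Poly$. Let $\mathrm{Sec}_{m,j}$ be the space of natural sections of $\bB G_{m,j}\to\Spec A_m$. Let $\Hom(G_{m,s},G_{m,j})$ be the set of natural homomorphisms over $A_m$.

\begin{corollary}\label{cor:fibre}
The fibre of $H^0\colon\Map(D_{n,r},D_{m,s})\to\Hom(A_n,A_m)$ over $\alpha_e$ is
\[
\Hom(G_{m,s},G_{m,r+e})\times\mathrm{Sec}_{m,r+e}.
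\]
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:poly} and~\ref{prop:split} and Lemma~\ref{lem:affine}, the fibre is the space of natural maps $\bB G_{m,s}\to\bB G_{n,r}$ over $\Spec\alpha_e$. The pullback of $G_{n,r}$ along $\Spec\alpha_e$ is $G_{m,r+e}$. So we are looking at natural maps $\bB G_{m,s}\to\bB G_{m,r+e}$ over $\Spec A_m$. The target is a commutative group object. Subtracting the value on the zero section splits this space as the product of $\mathrm{Sec}_{m,r+e}$ and the space of pointed maps. Pointed maps of classifying stacks are group homomorphisms.
\end{proof}

\begin{proposition}\label{prop:linear}
We have $\Hom(G_{m,s},G_{m,j})=B$ if $j\leq s$, and $\Hom(G_{m,s},G_{m,j})=0$ if $j>s$. For $j=s$, the element $c\in B$ acts by scalar multiplication.
\end{proposition}

\begin{proof}
Let $\phi$ be a natural homomorphism. Its value on $\Lambda[x]$ is an endomorphism $\phi_x$ of $\Gs$ over $A_m(\Lambda[x])$. For $f\in R$, let $\phi_f$ be its pullback along $x\mapsto f$. Naturality gives
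\[
\phi(\xi)(df)=\phi_f(\xi(df))\qquad\text{for }\xi\in G_{m,s}(R).
\]
Take $f=x+y$ and $\xi(dy)=0$. We get $\phi_{x+y}=\phi_x$, so $\phi_x=\phi_0$ is defined over $A_m(\Lambda)=B$. Now take $f=xy$ and $\xi(dx)=0$. We get
\[
\phi_0([x]^{p^s}v)=[x]^{p^j}\phi_0(v)\qquad\text{for }v\in\Gs.
\]
Conversely, any $\phi_0$ with this property defines a natural homomorphism, by $\xi\mapsto\phi_0\circ\xi$.

By Cartier duality with $\widehat{\mathbb G}_a$, the endomorphism $\phi_0$ corresponds to an additive power series $\psi(T)=\sum c_iT^{p^i}$ over $B$. The condition reads $[x]^{p^s}\psi(T)=\psi([x]^{p^j}T)$. It holds exactly when $c_i=0$ for all $i\neq s-j$.
\end{proof}

\section{Square-zero extensions and Frobenius--Witt derivations}\label{sec:rigid}

It remains to compute $\mathrm{Sec}_{m,j}$. We work in the topos of functors $\Poly\to\mathrm{Sets}$, with its ring $\cO\colon R\mapsto R$ and its $\cO$-module $\Omega\colon R\mapsto\Omega_R$. For an $\cO$-module $M$, let $\Der(M)$ be the group of derivations $\cO\to M$. Let $\Exal(M)$ be the group of square-zero ring extensions of $\cO$ by $M$. No $\Lambda$-linearity is imposed in either case. These groups are $\mathrm{Ext}^0_\cO(L,M)$ and $\mathrm{Ext}^1_\cO(L,M)$, where $L=L_{\cO/\mathbb Z}$ \cite[III.1.2]{Ill71}.

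By Yoneda's lemma, a natural map of sets $\cO^d\to M$ is an element of $M(\Lambda[x_1,\dots,x_d])$. Likewise, every extension has a natural set-theoretic section $t$. The extension is then determined by the symmetric elements
\[
\eta(x,y)=t(x)+t(y)-t(x+y),\qquad\theta(x,y)=t(x)t(y)-t(xy)
\]
of $M(\Lambda[x,y])$. The ring axioms give
\begin{align}
\eta(x,y)+\eta(x+y,z)&=\eta(y,z)+\eta(x,y+z),\label{eq:add}\\
z\cdot\theta(x,y)+\theta(xy,z)&=x\cdot\theta(y,z)+\theta(x,yz),\label{eq:mult}\\
\theta(x,y+z)+x\cdot\eta(y,z)&=\theta(x,y)+\theta(x,z)+\eta(xy,xz).\label{eq:dist}
\end{align}
Replacing $t$ by $t+h$ adds $h(x)+h(y)-h(x+y)$ to $\eta$, and adds $x\cdot h(y)+y\cdot h(x)-h(xy)$ to $\theta$. If $\eta=\theta=0$, the extension is split.

Let $C$ be a $\Lambda$-algebra with $pC=0$, and let $q\geq p$ be a power of $p$. We write $\cO_C(q)$, $\Omega_C(q)$ and $d\cO_C(q)$ for the functors sending $R$ to $R\otimes_\Lambda C$, $\Omega_R\otimes_\Lambda C$ and $d(R\otimes_\Lambda C)$, with $f\in R$ acting by $f^q$.

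\begin{lemma}\label{lem:cocycle}\leavevmode
\begin{enumerate}
\item We have $\Der(\cO_C(q))=0$. Every extension by $\cO_C(q)$ has a unique section with $\theta=0$. For this section, $\eta=-\nu P(x,y)^{q/p}$ with a unique $\nu\in C$.
\item We have $\Der(\Omega_C(q))=\Exal(\Omega_C(q))=0$.
\item If $q\geq p^2$, then $\Der(d\cO_C(q))=\Exal(d\cO_C(q))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h(x)$ be the coefficient of $y^q$ in $\theta(x,y)$. The coefficient of $z^q$ in \eqref{eq:mult} reads
\[
\theta(x,y)=x^qh(y)+y^qh(x)-h(xy).
\]
So $t-h$ is multiplicative. For uniqueness, suppose that $h(xy)=x^qh(y)+y^qh(x)$. The terms of bidegree $(i,q)$ with $i\neq q$ show that $h=cx^q$. Then $c=2c$, so $h=0$. This also shows that $\Der=0$.

When $\theta=0$, equation \eqref{eq:dist} says that $\eta$ is homogeneous of degree $q$. By Lazard's lemma \cite{Laz55}, a homogeneous symmetric solution of \eqref{eq:add} of degree $q$, with coefficients in any abelian group, is a unique multiple of $((x+y)^q-x^q-y^q)/p$. This polynomial is congruent to $P^{q/p}$ modulo $p$.

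(2) By symmetry, $\eta=\beta(y,x)\,dx+\beta(x,y)\,dy$ for a polynomial $\beta$. Take the coefficient of $dz$ in \eqref{eq:add} and set $z=0$. This gives $\beta(x,y)=\beta(x+y,0)-\beta(y,0)$. After replacing $t$ by $t+\beta(x,0)\,dx$, we may therefore assume $\eta=0$.

Write $\theta=\gamma(y,x)\,dx+\gamma(x,y)\,dy$. The coefficient of $dz$ in \eqref{eq:dist} gives $\gamma(x,y+z)=\gamma(x,z)$, so $\gamma=\gamma(x)$. The coefficient of $dz$ in \eqref{eq:mult} then gives $\gamma(xy)=x^q\gamma(y)+y\gamma(x)$. Exchanging $x$ and $y$, we obtain
\[
\gamma(x)(y^q-y)=\gamma(y)(x^q-x).
\]
Hence $\gamma=c(x^q-x)$ with $c\in C$, and the section $t-c\,dx$ has $\eta=\theta=0$. Finally, an additive element of $\Omega_C(\Lambda[x])$ has the form $c\,dx$, and it satisfies the Leibniz rule only if $c(x^q-x)=0$. So $\Der=0$.

(3) By (2) and the long exact sequence, it suffices to show that $Q=\Omega_C(q)/d\cO_C(q)$ has no nonzero derivation $h$. Grade $Q$ by giving $x$ and $dx$ the same degree. For $i\neq q$, the component of bidegree $(i,q)$ of the Leibniz rule reads $y^qh_i(x)=0$. Setting $y=1$ gives $h_i=0$. Thus $h=cx^{q-1}dx$. By additivity, the form
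\[
c\bigl((x+y)^{q-1}(dx+dy)-x^{q-1}dx-y^{q-1}dy\bigr)
\]
is exact. Since $q>p$, its coefficient of $x^{p-1}y^{q-p}dx$ is $c\binom{q-1}{p-1}=\pm c$. That coefficient vanishes in every exact form, so $c=0$.
\end{proof}

Regard $\cW$ as an $\cO$-algebra through $f\mapsto[f]^p$. The sequence
\begin{equation}\label{eq:witt}
0\longrightarrow\cW(R)\xrightarrow{\ V\ }W(R)/pVW(R)\longrightarrow R\longrightarrow0
\end{equation}
is a square-zero extension, so it defines a map $\omega\colon L\to\cW[1]$. Since $\Lambda$ is the initial object of $\Poly$, the derived global sections of a complex $K$ are $K(\Lambda)$.

\begin{definition}\label{def:rigid}
For $K\in D(\cW)$, let $\Phi(K)$ be the fibre of the map
\[
K(\Lambda)=\RHom_\cW(\cW,K)\xrightarrow{\ \omega^*\ }\RHom_\cO(L,K)[1].
\]
We call $K$ \emph{rigid} if $K\in D^{\geq0}$ and $\Phi(K)\in D^{\geq2}$.
\end{definition}

Rigid objects are stable under extensions and limits, including fibres. A module $M$ in degree $0$ is rigid if and only if $\Der(M)=0$ and pushout of \eqref{eq:witt} gives a bijection $M(\Lambda)\to\Exal(M)$.

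For $j\geq1$, let $A_m\langle j\rangle$ denote $A_m$ with $a\in\cW$ acting by $\iota(a)^{p^{j-1}}$. Thus $f\in\cO$ acts by $[f]^{p^j}$. Define $K_{m,j}\in D(\cW)$ by
\[
K_{m,j}(R)=R\Gamma(\Spec A_m(R),\Gs),
\]
where $a$ acts by the same scalar $\iota(a)^{p^{j-1}}$.

\begin{proposition}\label{prop:rigid}
For all $j\geq1$, both $A_m\langle j\rangle$ and $K_{m,j}$ are rigid.
\end{proposition}

\begin{proof}
The $\cO$-module $A_1\langle j\rangle$ is $\cO_B(q)$ with $q=p^j$. Consider the pushout of \eqref{eq:witt} along $\nu\in B$. Its Teichm\"uller section has $\theta=0$. Since $[x]+[y]-[x+y]\equiv V[-P(x,y)]$ modulo $V^2$, it has $\eta=-\nu P^{q/p}$. So $A_1\langle j\rangle$ is rigid by Lemma~\ref{lem:cocycle}(1).

Let $I_m$ be the kernel of $A_m\langle j\rangle\to A_1\langle j\rangle$. It suffices to show that $I_m$ is rigid. Suppose first that $m<\infty$. By \eqref{eq:gr}, the graded pieces of $I_m$ are the $\cO$-modules $d\cO_{B_u}(p^{j+u})$ for $0<u<m$. Here $B_u$ is $B$ with the $k$-algebra structure twisted by $F^{-u}$. These modules vanish on $\Lambda$, and $j+u\geq2$. So they are rigid by Lemma~\ref{lem:cocycle}(3).

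If $m=\infty$ and $B=k$, then $I_\infty$ is the limit of the $I_m$ along surjections, so it is rigid. For general $B$, it is a direct sum of copies of this module, because $k$ is a field. It still vanishes on $\Lambda$. The elements $h$, $\eta$ and $\theta$ describing a derivation or an extension lie in a finite subsum, so $\Der$ and $\Exal$ still vanish.

For $K_{m,j}$ we use the $\Ga$-linear isomorphism $\Gs\cong W[F]$ \cite[\S3.2]{Dri24}. The group $W[F]$ is the limit of the groups $W_u[F]$ along faithfully flat maps. The kernel of $W_{u+1}[F]\to W_u[F]$ is the kernel of the Frobenius $F^u_*\Ga\to F^{u+1}_*\Ga$. Hence $K_{m,j}$ is a limit of iterated extensions of the fibres of the maps $A_m\langle j+u\rangle\to A_m\langle j+u+1\rangle$, $a\mapsto a^p$. All these fibres are rigid.
\end{proof}

\begin{proposition}\label{prop:sec}
The space $\mathrm{Sec}_{m,j}$ is discrete, and $\mathrm{Sec}_{m,j}\cong\bT_j(B)$. This isomorphism is $B$-linear, functorial in $B$, and compatible with pullback along the maps $\alpha_e$.
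\end{proposition}

\begin{proof}
Write $K=K_{m,j}$. For a map $R\to R'$ in $\Poly$, the space of $G_{m,j}(R)$-torsors on $\Spec A_m(R')$ is $\Map_R(\Omega_R,K(R')[1])$, because $\Omega_R$ is finite free. The space of natural sections is the limit of these spaces over the twisted arrow category of $\Poly$. Therefore
\[
\mathrm{Sec}_{m,j}\simeq\Map_\cO(\Omega,K[1]).
\]
The transitivity triangle $\cO\otimes^L_\Lambda L_{\Lambda/\mathbb Z}\to L\to\Omega$ gives a fibre sequence
\[
\RHom_\cO(\Omega,K)[1]\longrightarrow\RHom_\cO(L,K)[1]\longrightarrow\RHom_\Lambda(L_{\Lambda/\mathbb Z},K(\Lambda))[1].
\]
For $N\in D(\cW(\Lambda))$, let $\Phi_\Lambda(N)$ be the fibre of the map $N\to\RHom_\Lambda(L_{\Lambda/\mathbb Z},N)[1]$ defined by \eqref{eq:witt} for $R=\Lambda$. The octahedral axiom gives a fibre sequence
\[
\Phi(K)\longrightarrow\Phi_\Lambda(K(\Lambda))\longrightarrow\RHom_\cO(\Omega,K)[1].
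\]
By Proposition~\ref{prop:rigid}, the second map is an isomorphism on $H^i$ for $i\leq0$. The functor $\Phi_\Lambda$ preserves $D^{\geq0}$. So $\mathrm{Sec}_{m,j}$ is the discrete group $H^0\Phi_\Lambda(N)$, where $N=H^0K(\Lambda)=\Gs(B)$.

An element of this group is a pair: an element $\nu\in N$, and a splitting of the pushout of \eqref{eq:witt} along $\nu$. The ring $\cW(\Lambda)$ acts on $N$ through its quotient $\Lambda/p$, with $\lambda$ acting by $\lambda^{p^{j-1}}$. For this $\Lambda$-module structure, the pushout is the set $\Lambda\times N$ with the operations
\[
(a,y)+(b,z)=(a+b,\ y+z-P(a,b)\nu),\qquad(a,y)(b,z)=(ab,\ a^pz+b^py).
\]
A map $a\mapsto(a,w(a))$ is a splitting exactly when $w$ satisfies \eqref{eq:FW} with $\nu$ in place of $w(p)$. These equations give $w(1)=0$, and inductively $w(i)=\frac{i-i^p}{p}\nu$ for $i\geq1$. Since $pN=0$, they force $w(p)=\nu$. So the pairs are exactly the Frobenius--Witt derivations $\Lambda\to N$ (compare \cite[\S2]{Shi26}).

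The whole identification is natural in the $\cW$-complex $K$. This gives $B$-linearity and functoriality in $B$. Finally, $\alpha_e$ induces a $\cW$-linear map $K_{n,j}\to K_{m,j+e}$ which is the identity on $\Gs(B)$. Here $\bT_{j+e}(B)=\bT_j(B)$, because $\lambda^{p^e}=\lambda$ in $B$. This gives the last compatibility.
\end{proof}

\section{Endomorphisms of \texorpdfstring{$D_{n,r}$}{D(n,r)} and decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Proposition~\ref{prop:alpha}, the maps $A_n\to A_m$ correspond to the locally constant functions $e$ satisfying (1) and (2). After decomposing $B$ into a finite product, we may assume that $e$ is constant. Corollary~\ref{cor:fibre} describes the fibre over $\alpha_e$ as a product of two factors. By Proposition~\ref{prop:linear}, the first is the set of $c\in B$ satisfying (3). By Proposition~\ref{prop:sec} and (1), the second is $\bT_{r+e}(B)=\bT_r(B)$. This proves discreteness and the description by triples.

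Now let $(m,s)=(n,r)$, and write $\tau(w)$ for the section attached to $w$. The triple $(e,c,w)$ is induced by the endomorphism
\[
g\colon\xi\longmapsto c\,\xi+\tau(w)
\]
of $\bB G_{n,r}$, which lies over $\Spec\alpha_e$. Here $c=0$ if $e>0$. Let $g'$ correspond to $(e',c',w')$. By the compatibilities in Proposition~\ref{prop:sec}, the composite $g'\circ g$ lies over $\Spec\alpha_{e+e'}$ and is given by
\[
\xi\longmapsto cc'\xi+\tau(c'w+w').
\]
It induces $g^*\circ g'^*$ on cohomology, which proves the composition law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
By the composition law, $(e,c,w)$ is invertible exactly when $e=0$ and $c\in B^\times$. These triples form the group $\bT_r(B)\rtimes\Gm(B)$.

By Proposition~\ref{prop:split}, we have $H^i(D_{n,r}(R))=\bigwedge^iM_{n,r}(R)$, naturally in the module $M_{n,r}(R)$. So scaling by $c$ acts on it by $c^i$. Translation by a torsor becomes isomorphic to the identity after a faithfully flat extension of $A_n(R)$, so it acts trivially on cohomology. This proves the last assertion for polynomial algebras. It follows for all smooth $R$, because a surjection onto $R$ from a polynomial algebra is surjective on $\bigwedge^iM_{n,r}$.
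\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dec}]
Proposition~\ref{prop:split} and Zariski descent give a natural equivalence of the required shape. Its effect on cohomology differs from the Cartier isomorphism by a natural automorphism of the graded algebra $\bigwedge^\bullet M_{n,r}$. Correcting by this automorphism, we obtain a multiplicative decomposition.

The multiplicative decompositions thus form a torsor under the group of automorphisms of $D_{n,r}$ that act trivially on cohomology. By Theorem~\ref{thm:aut}, this group is $\bT_r(B)$, since $H^1(D_{n,r}(\Lambda[x]))$ is a faithful $B$-module. If $\Lambda$ is a perfect $\mathbb F_p$-algebra, then $F\Omega^1_\Lambda=0$. If $B$ is reduced, then $\Gs(B)=W[F](B)=0$. In both cases $\bT_r(B)=0$.
\end{proof}

\begin{thebibliography}{DKRZ19}

\bibitem[Bha12]{Bha12} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

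\bibitem[Bha23]{Bha23} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, 2023.

\bibitem[DKRZ19]{DKRZ} T.~Dupuy, E.~Katz, J.~Rabinoff and D.~Zureick-Brown, \emph{Total $p$-differentials on schemes over $\mathbb Z/p^2$}, J. Algebra \textbf{524} (2019), 110--123.

\bibitem[Dri24]{Dri24} V.~Drinfeld, \emph{Prismatization}, Selecta Math. (N.S.) \textbf{30} (2024), Paper No.~49.

\bibitem[Ill71]{Ill71} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[LaM25]{LaM25} D.~Lahoti and D.~Manam, \emph{Cohomology theories in the moduli of ring stacks}, arXiv:2510.09582.

\bibitem[Laz55]{Laz55} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem[LM24]{LM24} S.~Li and S.~Mondal, \emph{On endomorphisms of the de Rham cohomology functor}, Geom. Topol. \textbf{28} (2024), 759--802.

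\bibitem[LM25]{LM25} S.~Li and S.~Mondal, \emph{Automorphisms of Frobenius twisted de Rham cohomology}, arXiv:2509.17279.

\bibitem[Mao26]{Mao26} Z.~Mao, \emph{Frobenius--Witt cotangent complex for derived rings}, arXiv:2608.04487.

\bibitem[Pet25]{Pet25} A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, arXiv:2502.13356.

\bibitem[Sai22]{Sai22} T.~Saito, \emph{Frobenius--Witt differentials and regularity}, Algebra Number Theory \textbf{16} (2022); arXiv:2008.04728.

\bibitem[Shi26]{Shi26} K.~Shimada, \emph{Frobenius--Witt cotangent complexes}, arXiv:2605.14803.

\bibitem[To\"e06]{Toe06} B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\end{thebibliography}

\end{document}
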